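\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{setspace}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\vspace{-2cm}Identity Equilibria in a Social Network:\\
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

We give a simpler proof of Ghiglino and Tabasso's characterization of
pure-strategy identity equilibria. Its thresholds are defined through the
action equilibrium that follows each identity profile, and the substance of
the proof lies in establishing that equilibrium. One inequality, written for
the individual with the lowest action, yields existence, uniqueness, and
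nonnegativity together. No eigenvalue, infinite series, or fixed-point theorem
is needed. The proof covers the full theorem and also applies to directed and
weighted networks.

\setstretch{1.25}

\section{Introduction}

This paper revisits the characterization of identity choice in
\citet{GT}. In their model, individuals in a network first select identities
and then select actions, under pressure to match both a prescribed norm and
the neighbors who made the same identity choice. Their Theorem~1 describes
the pure-strategy equilibria: each individual's identity must lead every
alternative in local support by at least a threshold. The thresholds are not
primitives. They compare equilibrium payoffs across action subgames, so they
are meaningful only after every such subgame has been solved.

The original argument accordingly has two parts. The first treats each
identity group separately. It normalizes the group's adjacency matrix,
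rescales it by individual sensitivities, and bounds the spectral radius to
obtain an inverse. Nonnegativity of the resulting actions can then be read off
a convergent series of matrix powers. The second part rearranges the
no-deviation inequalities for identities.

We replace the first part with one observation: whoever takes the lowest
action cannot be pulled down by their peers. Applied to the first-order
conditions, it shows that any solution is nonnegative. Applied to the
associated homogeneous system, it shows that zero is the only solution. The
first-order conditions form a square linear system, so they have exactly one
solution. This last fact of linear algebra is the only tool we use beyond
maximizing a quadratic in one variable. The second part of the original
argument is already immediate from the definitions, and we retain it in the
form of a single equation. The simplification is thus confined to the action
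stage.

The model descends from the economics of identity of \citet{AK}, and its
equilibrium condition is related to the threshold rules of
\citet{Granovetter} and \citet{Morris}. For given identities, it is a
local-average game of the kind analyzed by \citet{UZ}. The spectral treatment
of network games follows \citet{BCZ}; see \citet{Golub} for an exposition.
Other approaches to uniqueness use variational inequalities \citep{PO} or
contraction in a maximum norm \citep[see, e.g.,][]{BKS}. The proof in
\citet{GT} is the only earlier proof of their theorem that we know. Since a
contraction argument could also be adapted to it, we compare our proof with
both.

The device we use is classical in matrix theory, and we claim only its
application here. Inspecting an extreme coordinate is the standard way to
prove that a strictly diagonally dominant matrix is nonsingular
\citep{Taussky}. The signed version is the discrete minimum principle, and the
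property it establishes, that $Lx\geq0$ implies $x\geq0$, is monotonicity in
the sense of \citet{Collatz}. We prove what we need directly and invoke no
result from these papers or from \citet{GT}.

Section~\ref{sec:model} restates the model, and
Section~\ref{sec:equilibrium} solves the action stage.
Section~\ref{sec:identity} gives the characterization and compares the
proofs, with closing remarks in Section~\ref{sec:conclusions}. The complete
proof of the theorem consists of Appendices~\ref{app:lemma}
and~\ref{app:theorem}.

\section{The Model}\label{sec:model}

\subsection{Network and Identity Profiles}

\textbf{Network.}
We work in the setting of \citet{GT}. The individuals $N=\{1,\dots,n\}$,
$n\geq2$, are the nodes of a connected network, with
$g_{ij}=g_{ji}\in\{0,1\}$ and $g_{ii}=0$. For $S\subseteq N$, write
$d_i(S)=\sum_{j\in S}g_{ij}$, and let $d_i=d_i(N)$.
\smallskip

\noindent\textbf{Identities.}
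A finite set $\mathcal I$ contains at least two identities. Identity $I$ has
status $\mu_I\geq0$ and prescribes the action $v_I\geq0$. A profile
$s\in\mathcal I^N$ is the same thing as a partition of $N$ into labeled,
possibly empty, groups $N_I=\{j:s_j=I\}$. It is \emph{monomorphic} if one
group is nonempty, and exhibits \emph{coexistence} if two or more are.

\subsection{Actions and Preferences}

\textbf{Actions.}
Individual $i$ has ability $w_i>0$ and takes an action $x_i\geq0$. Given $s$,
define for any $x\in\mathbb R^n$ the reference action
\begin{equation}\label{eq:reference}
\bar x_i=
\begin{cases}
\displaystyle\frac{1}{d_i(N_{s_i})}\sum_{j\in N_{s_i}}g_{ij}x_j
  &\text{if }d_i(N_{s_i})>0,\\[1.2em]
x_i&\text{if }d_i(N_{s_i})=0.
\end{cases}
\end{equation}
In either case, $\bar x_i$ is an average of coordinates of $x$, with weights
that do not depend on $x$.
\smallskip

\noindent\textbf{Preferences.}
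Utility is
\begin{equation}\label{eq:utility}
U_i(x,s)=\mu_{s_i}+\beta d_i(N_{s_i})+x_i-\frac{x_i^2}{2w_i}
-\frac{\alpha}{2}(x_i-\bar x_i)^2-\frac{\gamma}{2}(x_i-v_{s_i})^2,
\end{equation}
with $\alpha,\beta,\gamma>0$. \citet{GT} use an indicator to remove the peer
term for individuals without same-identity neighbors. The second line of
\eqref{eq:reference} has the same effect, so the two utility functions are
identical.
\smallskip

\noindent\textbf{Timing.}
All primitives are common knowledge. Identities are selected simultaneously in
stage~1. Everyone observes $s$, and actions are selected simultaneously in
stage~2. Throughout, equilibrium means Nash equilibrium in pure strategies.

\section{Equilibrium}\label{sec:equilibrium}

\subsection{Stage 2: the lowest action}

Given $s$, define a linear map $L:\mathbb R^n\to\mathbb R^n$ and a positive
vector $c$ by
\begin{equation}\label{eq:L}
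(Lx)_i=\Bigl(\gamma+\frac1{w_i}\Bigr)x_i+\alpha(x_i-\bar x_i),
\qquad c_i=1+\gamma v_{s_i}.
\end{equation}
Individual $i$'s marginal utility is $c_i-(Lx)_i$. One system therefore
describes the whole population, whatever the identity groups are.

\begin{lemma}[Unique continuation equilibrium]\label{lem:actions}
After every identity profile $s$, the action subgame has exactly one
equilibrium $x^*(s)$, namely the solution of $Lx=c$.
\end{lemma}

The reason is that the peer term $\alpha(x_i-\bar x_i)$ is nonpositive at a
smallest coordinate of $x$. If that coordinate is negative, so is the
corresponding coordinate of $Lx$.\footnote{Dividing each equation of $Lx=c$
by its diagonal coefficient gives the best-response system of \citet{GT}.
Thus $x^*(s)$ is the profile that their Lemma~1 expresses through
Katz--Bonacich centralities.}

\subsection{Stage 1: the identity game}

By Lemma~\ref{lem:actions}, the payoff $V_i(s)=U_i(x^*(s),s)$ is well defined
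at every profile. An \emph{identity equilibrium} is a profile $s$ such that
$V_i(s)\geq V_i(J,s_{-i})$ for all $i\in N$ and $J\in\mathcal I$. The payoff
from a deviation thus takes into account that everyone's action adjusts
to it.

\section{Identity choice and thresholds}\label{sec:identity}

\subsection{The characterization}

The thresholds of \citet{GT} are built from the part of the payoff that
remains after subtracting the direct benefit of same-identity links.

\begin{definition}[Core values and pairwise costs]\label{def:cost}
The core value to $i$ of their identity at profile $s$ is
$\widetilde V_i(s)=V_i(s)-\beta d_i(N_{s_i})$. The pairwise cost of $I$
relative to $J$ is
\[
C_i(I,J,s_{-i})=
\frac{\widetilde V_i(J,s_{-i})-\widetilde V_i(I,s_{-i})}{\beta}.
\]
\end{definition}

The following is their Theorem~1, stated profile by profile.

\begin{theorem}[Ghiglino and Tabasso's characterization]\label{thm:main}
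\mbox{}\\
A profile $s$, with groups $(N_I)_{I\in\mathcal I}$, is an identity
equilibrium if and only if
\begin{equation}\label{eq:threshold}
d_i(N_I)-d_i(N_J)\geq C_i(I,J,s_{-i})
\qquad\text{for all }I\in\mathcal I,\ i\in N_I,\ J\neq I.
\end{equation}
Hence the game has an identity equilibrium exactly when some profile
satisfies \eqref{eq:threshold}. Moreover:
\begin{enumerate}[(i)]
\item \textbf{One identity.} The profile $s$ with $N_I=N$ is an equilibrium
exactly when $d_i\geq C_i(I,J,s_{-i})$ for all $i\in N$ and $J\neq I$.
\item \textbf{Coexistence.} Some equilibrium exhibits coexistence exactly
when \eqref{eq:threshold} holds for a partition with two or more nonempty
groups.
\end{enumerate}
\end{theorem}

Each case can occur, and \eqref{eq:threshold} can also fail at every profile.
Two individuals suffice to see this.

\begin{example}[One identity, two identities, or no equilibrium]
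\label{ex:pair}
\mbox{}\\
Two linked individuals have abilities $(w_1,w_2)=(2,2/3)$. Let
$\mathcal I=\{A,B\}$, $(\alpha,\gamma)=(1,1/2)$, $\mu_A=\mu_B=0$, and
$v_A=v_B=8$. The monomorphic profiles are equilibria exactly when
$\beta\geq1$, and the coexistence profiles exactly when $\beta\leq3/4$. For
$3/4<\beta<1$, no pure-strategy identity equilibrium exists. The payoffs are
computed in Appendix~\ref{app:example}.
\end{example}

In the intermediate range, individual~2 wants to share an identity and
individual~1 does not. This is the matching-pennies conflict familiar from
network games with conformists and rebels \citep[see, e.g.,][]{CSZ}. Here it
results from a difference in abilities alone.

\subsection{Comparison of proofs and scope}

Lemma~\ref{lem:actions} asserts that the first-order conditions have a
solution, that they have only one, and that it is feasible. In the spectral
argument, the first two facts come from the bound on the spectral radius by
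row sums. That bound is itself usually proved by inspecting a coordinate of
largest modulus. Taking moduli discards signs, so feasibility needs a further
argument, supplied by the series expansion of the inverse. By inspecting the
smallest coordinate instead, we keep the signs and obtain all three facts from
one inequality. Both the eigenvalue bound and the series drop out, as do the
sensitivity weights and the group-by-group matrices.

A contraction proof would solve for the best responses, check that they map
$\mathbb R^n_+$ into itself, bound their Lipschitz constant below one, and
apply Banach's theorem. The infinite series then reappears inside the proof
of that theorem. Our argument needs neither a norm estimate nor convergence.

The proof also uses little about the network: it requires only that
$\bar x_i$ be an average. This gives the following extension.

\begin{corollary}[Directed and weighted networks]\label{cor:general}
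Lemma~\ref{lem:actions} and Theorem~\ref{thm:main} hold for arbitrary weights
$g_{ij}\geq0$ with $g_{ii}=0$, and for individual parameters
$\alpha_i,\gamma_i\geq0$ and $\beta_i>0$, with $\beta_i$ in place of $\beta$
in Definition~\ref{def:cost}.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

The characterization of identity equilibria rests on two elementary facts.
Peer pressure never pushes the lowest action down, which determines a unique
continuation equilibrium after every identity profile. The gain from keeping
an identity is then $\beta$ times the amount by which its lead in local
support exceeds the threshold. Centralities remain useful for describing how
influence travels within a group, but the characterization does not depend on
them.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Proofs and numerical example}

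\subsection{Proof of Lemma \ref{lem:actions}}\label{app:lemma}

Utility is a concave quadratic in $x_i$ with derivative $c_i-(Lx)_i$. (If $i$
has same-identity neighbors, $\bar x_i$ does not involve $x_i$; otherwise the
peer term vanishes in both \eqref{eq:utility} and \eqref{eq:L}.) At a
nonnegative profile with $x_i=0$, the derivative is
$c_i+\alpha\bar x_i>0$, so zero is never optimal. The equilibria are therefore
exactly the nonnegative solutions of $Lx=c$.

Let $x\in\mathbb R^n$ satisfy $Lx\geq0$ coordinatewise, and let $x_k$ be its
smallest coordinate. Since $\bar x_k\geq x_k$,
\begin{equation}\label{eq:minimum}
0\leq(Lx)_k\leq\Bigl(\gamma+\frac1{w_k}\Bigr)x_k,
\qquad\text{and hence }x\geq0.
\end{equation}
If $Lx=0$, this applies to both $x$ and $-x$, giving $x=0$. The square system
$Lx=c$ thus has exactly one solution. Because $c\geq0$, that solution is
nonnegative by \eqref{eq:minimum}. \hfill$\blacksquare$

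\subsection{Proof of Theorem \ref{thm:main}}\label{app:theorem}

Take a profile $s$, an individual $i\in N_I$, and $J\neq I$. As $g_{ii}=0$, a
move by $i$ from $I$ to $J$ leaves $d_i(N_J)$ unchanged.
Definition~\ref{def:cost} therefore gives
\begin{equation}\label{eq:gain}
V_i(s)-V_i(J,s_{-i})
=\beta\bigl[d_i(N_I)-d_i(N_J)-C_i(I,J,s_{-i})\bigr].
\end{equation}
The profile is an equilibrium exactly when all these differences are
nonnegative. Since $\beta>0$, this is \eqref{eq:threshold}. Setting $N_I=N$
and $N_J=\varnothing$ gives part~(i). Letting $s$ range over all profiles
gives the existence statement, and letting it range over those with at least
two nonempty groups gives part~(ii). \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:general}}

With nonnegative weights, \eqref{eq:reference} still defines an average of
coordinates of $x$. Also $\gamma_i+1/w_i>0$, $1+\gamma_iv_{s_i}>0$,
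$\alpha_i\geq0$, $\beta_i>0$, and $g_{ii}=0$. Appendices~\ref{app:lemma}
and~\ref{app:theorem} use no other property of the primitives, so they apply
with individual subscripts on the parameters. \hfill$\blacksquare$

\subsection{Verification of Example \ref{ex:pair}}\label{app:example}

Here $c=(5,5)$. With different identities, $Lx=c$ reads $x_1=5$ and $2x_2=5$.
With a shared identity, it reads $2x_1-x_2=5$ and $3x_2-x_1=5$. Solving and
substituting into \eqref{eq:utility} gives the following values.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Identities & $x_1^*$ & $x_2^*$ & $\widetilde V_1$ & $\widetilde V_2$\\
\midrule
Different & $5$ & $5/2$ & $-7/2$ & $-39/4$\\
Shared    & $4$ & $3$   & $-9/2$ & $-21/2$\\
\bottomrule
\end{tabular}
\end{center}
Sharing an identity lowers the two core values by $1$ and $3/4$,
respectively, and gives each individual the benefit $\beta$. Both weakly
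prefer sharing exactly when $\beta\geq1$, and both weakly prefer separation
exactly when $\beta\leq3/4$. \hfill$\blacksquare$

\end{document}
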